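\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{prop}[Thm]{Proposition}
\newtheorem{lem}[Thm]{Lemma}
\newtheorem{cor}[Thm]{Corollary}
\newtheorem{defi}[Thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lie}{\mathrm{Lie}}

\begin{document}

\title{The operad Lie is free on left-normed brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Salvatore and Tauraso that $\Lie$ is a free non-symmetric operad over any commutative ring. It uses only the classical left-normed basis and the cutting of a permutation into maximal blocks. The generators are indexed by explicit permutations, and their density $1/e$ follows by inclusion--exclusion.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a commutative ring. For a finite set $I$ of positive integers, let $\Lie(I)$ be the multilinear part of the free Lie algebra over $R$ on the variables $x_i$, $i\in I$. The modules $\Lie(n)=\Lie(\{1,\dots,n\})$ form an operad under substitution; our terminology is that of \cite{MSS}. In the underlying non-symmetric operad, one only substitutes elements whose variables run through successive intervals.

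A {\em word} will be a non-empty finite sequence of distinct positive integers, and a {\em factor} a contiguous subword. A word $w=w_1\cdots w_n$ defines the left-normed bracket
$$[w]=[\cdots[[x_{w_1},x_{w_2}],x_{w_3}],\dots,x_{w_n}].$$
We reprove the main result of Salvatore and Tauraso \cite{ST}, with generators of this form.

\begin{Thm}\label{main}
Over any commutative ring, $\Lie$ is free as a non-symmetric operad. It is freely generated by the brackets $[p]$, where $p$ runs over the prime words of Definition \ref{words}.
\end{Thm}

The proof in \cite{ST} constructs a special family of Lie monomials that is closed under composition. The family is counted, shown to span by a double induction, and recognized as a basis from the known rank of $\Lie(n)$. It is then put in bijection with trees labelled by prime monomials. Dotsenko \cite{D} keeps this last step and obtains a suitable basis from Gr\"obner bases and Koszul duality. Alm and Petersen \cite{AP} and Dupont and Vallette \cite{DV} deduce freeness from results on the gravity operad and moduli spaces of curves.

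Our argument needs no special basis. The left-normed brackets are not closed under composition, but their compositions have evident leading terms, and this is enough once the letters are ordered well. The new point is to rank the letter $1$ like an ace: it is low in forming intervals, and high in comparing letters.

The use of primes comes from \cite{ST}, and the use of leading terms to prove freeness goes back to Bergeron and Livernet \cite{BL}, for the pre-Lie operad. The left-normed basis and the triangularity of Lyndon--Shirshov brackets are classical \cite{R}. Our factorization of words is a variant of the substitution decomposition of permutations \cite{AA}. On the dual side, Brown, Carr and Schneps \cite{BCS} use permutations and Lyndon words to construct a basis of convergent forms on the moduli spaces.

Section 2 contains the whole proof, including the facts needed about free Lie algebras. In Section 3 we recover the original generators of \cite{ST}, and we read the density $1/e$ found there directly from the prime words.

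\section{Proof of the main theorem}

We first recall the left-normed basis.

\begin{lem}\label{basis}
If the words $u$ and $v$ have no common letter, then
\begin{equation}\label{jac}
[[u],[v]]=[uv]+\sum\pm[uv'],
\end{equation}
where each $v'$ is a rearrangement of $v$ with a different first letter. For any $a\in I$, the brackets $[w]$ of the orderings $w$ of $I$ that begin with $a$ form a basis of $\Lie(I)$.
\end{lem}

\begin{proof}
Formula \eqref{jac} is clear if $v$ is a letter. It follows in general by induction on the length of $v$, since for a further letter $b$ the Jacobi identity reads
$$[[u],[vb]]=[[[u],[v]],x_b]-[[ub],[v]].$$
If $|I|\geq2$, any monomial of $\Lie(I)$ is $\pm[f,g]$ with $x_a$ occurring in $f$. So the $[w]$ span, by \eqref{jac} and induction on $|I|$. They are independent because, when $[w]$ is expanded in the free associative algebra, the only term beginning with $x_a$ is $x_{w_1}x_{w_2}\cdots$, with coefficient $1$.
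\end{proof}

Rank the letters by
$$2\prec3\prec4\prec\cdots\prec1.$$
The term {\em highest} and the lexicographic order refer to $\prec$. An {\em interval} is a set of consecutive integers in the usual sense.

\begin{defi}\label{words}
A word is {\em regular} if it begins with its highest letter. Let $W(I)$ be the set of regular orderings of $I$, and $W(n)=W(\{1,\dots,n\})$. A {\em block} of $w\in W(n)$ is a regular factor, other than $w$ itself, whose letters form an interval. The word $w$ is {\em prime} if $n\geq2$ and all its blocks are single letters. We write $P(n)$ for the set of prime words in $W(n)$.
\end{defi}

Thus $W(n)$ consists of the permutations beginning with $1$, and
$$P(2)=\{12\},\quad P(3)=\emptyset,\quad P(4)=\{1342\},$$
$$P(5)=\{13452,\ 13524,\ 14253,\ 14523\}.$$

Let $I_1<\dots<I_k$ be a partition of $\{1,\dots,n\}$ into non-empty intervals. For $p\in W(k)$ and $u_i\in W(I_i)$, define the concatenation
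$$p(u_1,\dots,u_k)=u_{p_1}u_{p_2}\cdots u_{p_k}\in W(n).$$
For instance, $1342\,(12,\,3,\,654,\,7)=1265473$.

\begin{prop}\label{cut}
For $n\geq2$, every $w\in W(n)$ has exactly one expression $w=p(u_1,\dots,u_k)$ with $p$ prime.
\end{prop}

\begin{proof}
We claim that if two blocks $u,v$ of $w$ share a letter, their union is a block. Say $u$ starts no later than $v$, so that the first letter of $v$ lies in $u$. Then the union is a regular factor, and its letters form an interval. Suppose it is all of $w$, so that $u$ contains $1$. No block contains both $1$ and $n$. Hence $n$ lies in $v$ and not in $u$, and $1$ does not lie in $v$. But then $n$ is the first letter of $v$, which lies in $u$. This contradiction proves the claim. As every letter is a block, the maximal blocks partition $w$.

Expressions $w=p(u_1,\dots,u_k)$ with $p\in W(k)$ and $k\geq2$ are the same thing as cuttings of $w$ into blocks: number the pieces so that their intervals increase, and let $p$ record their order in $w$. For such a cutting,
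$$p_r\cdots p_s\ \mbox{ is a block of }p\quad\Longleftrightarrow\quad u_{p_r}\cdots u_{p_s}\ \mbox{ is a block of }w.$$
Indeed, one factor is proper exactly when the other is; a union of $I_i$'s is an interval exactly when the indices form one; and the map sending $i$ to the first, hence highest, letter of $u_i$ preserves $\prec$.

So $p$ is prime if and only if no block of $w$ is a union of two or more pieces. Every maximal block is a union of pieces, so this holds if and only if the pieces are the maximal blocks.
\end{proof}

The rank of $1$ is essential here. With the usual order, the word $321$ would have overlapping maximal blocks $32$ and $21$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $F$ be the free non-symmetric operad in $R$-modules on the sets $P(k)$. By its usual recursive construction, $F(1)=R$ and
$$F(n)=\bigoplus_{k\geq2}\ \bigoplus_{p\in P(k)}\ \bigoplus_{I_1<\dots<I_k}F(|I_1|)\otimes\dots\otimes F(|I_k|)\qquad(n\geq2),$$
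where the last sum is over partitions of $\{1,\dots,n\}$ into intervals. We show by induction on $n$ that the operad map $F\to\Lie$ given by $p\mapsto[p]$ is bijective in arity $n$. This is clear for $n=1$. For $n\geq2$ all $|I_i|$ are less than $n$, so the induction hypothesis identifies the map with
$$\bigoplus_{p,\ I_1<\dots<I_k}\Lie(I_1)\otimes\dots\otimes\Lie(I_k)\longrightarrow\Lie(n),$$
$$f_1\otimes\dots\otimes f_k\longmapsto[\cdots[f_{p_1},f_{p_2}],\dots,f_{p_k}].$$

By Lemma \ref{basis}, the target has the basis $[w]$, $w\in W(n)$, and each summand of the source has the basis $[u_1]\otimes\dots\otimes[u_k]$, $u_i\in W(I_i)$. By Proposition \ref{cut}, the basis of the source is also indexed by $W(n)$, through $w=p(u_1,\dots,u_k)$.

A rearrangement of a regular word that changes its first letter is lexicographically smaller. Applying \eqref{jac} $k-1$ times therefore gives
$$[\cdots[[u_{p_1}],[u_{p_2}]],\dots,[u_{p_k}]]=[w]+\sum\pm[w'],$$
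where each $w'\in W(n)$ is lexicographically smaller than $w$. The matrix of the map is triangular with ones on the diagonal, so it is invertible over $R$.
\end{proof}

\section{Counting the prime words}

Put $b_n=|P(n)|$. We first check that our generators may be exchanged for those of \cite{ST}. Let $L(n)$ be the set of multilinear bracket monomials in $x_1,\dots,x_n$ in which every bracket has its least index in the left argument and its greatest index in the right one, for the usual order. These sets are closed under the compositions $\circ_i$. The generators of \cite{ST} are the {\em indecomposable} elements of $L$: those of arity at least $2$ that are not of the form $A\circ_iB$ with $A,B\in L$ of arity at least $2$.

\begin{cor}
The set $L(n)$ is a basis of $\Lie(n)$. For $n\geq 2$ it has $b_n$ indecomposable elements, and together these freely generate $\Lie$.
\end{cor}

\begin{proof}
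We may take $R=\Z$. For $n\geq2$, write each $w\in W(n)$ as $uv$ with $v$ beginning with $n$. By \eqref{jac}, $[[u],[v]]$ is $[w]$ plus smaller terms. So the bracket is an isomorphism $\bigoplus\Lie(J)\otimes\Lie(K)\to\Lie(n)$, where the sum is over $J\sqcup K=\{1,\dots,n\}$ with $1\in J$ and $n\in K$. By induction $L(n)$ is a basis.

Its indecomposable elements therefore give a basis of $\Lie(n)$ modulo non-trivial compositions, and this quotient has rank $b_n$ by Theorem \ref{main}. The free operad on the indecomposables thus has the same finite ranks as $F\cong\Lie$. It maps onto $\Lie$, so the map is an isomorphism.
\end{proof}

A recursion and a three-term asymptotic expansion for $b_n$ are derived in \cite{ST} from generating series. The prime words give an elementary explanation of the main term, by the kind of argument used for simple permutations \cite{AAK}.

\begin{prop}
The density of the generators is $b_n/(n-1)!=e^{-1}+O(1/n)$.
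\end{prop}

\begin{proof}
Let $N=n-1$ and choose $w\in W(n)$ uniformly at random. For $1\leq j\leq N-1$, the expected numbers of blocks of length $j+1$ with and without the letter $1$ are, respectively,
$$\binom Nj^{-1}\qquad\mbox{and}\qquad\frac{(N-j)\,j!\,(N-j)!}{N!}=(N-j)\binom Nj^{-1}.$$
Omit the second number for $j=1$. The rest add up to $O(1/N)$, since each is $O(1/N)$ and those with $3\leq j\leq N-3$ are at most $N/\binom N3$.

So, outside an event of probability $O(1/N)$, the word $w$ is prime exactly when it has none of the $N-1$ factors $(i+1)\,i$ with $2\leq i<n$. Any $r$ of these occur together in $(N-r)!$ words. By inclusion--exclusion, the probability that none occurs is
\[
\sum_{r=0}^{N-1}(-1)^r\binom{N-1}r\frac{(N-r)!}{N!}
=\sum_{r=0}^{N-1}\frac{(-1)^r}{r!}\Bigl(1-\frac rN\Bigr)=e^{-1}+O(1/N).\qedhere
\]
\end{proof}

\end{document}
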